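# Signed Selmer groups without the cotorsion hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponsinet proved that a Büyükboduk–Lei signed Selmer group has no proper submodule of finite index, assuming that it and its dual counterpart are cotorsion. These groups depend on a basis of a Dieudonné module. We prove both cotorsion and the absence of finite-index submodules unconditionally in two settings: for all supersingular elliptic curves over $\mathbf Q$ and every basis, and for supersingular modular abelian varieties over abelian number fields, balanced signs and almost every basis. For general abelian varieties we obtain similar results from the weak Leopoldt conjecture. A counterexample shows that "almost every" cannot be replaced by "every". We also prove, for odd $p$, Sprung's conjecture that the sharp and flat $p$-adic $L$-functions of an elliptic curve are both nonzero.

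## 1. Introduction

### 1.1. Setting

We work in the setting of [Po]. Let $p$ be an odd prime, $F$ a number field unramified at $p$, and $F_\infty=\bigcup F_n$ its cyclotomic $\mathbf Z_p$-extension. Write $\Lambda=\mathbf Z_p[[\mathrm{Gal}(F_\infty/F)]]=\mathbf Z_p[[X]]$ and $x=1+X$. Let $\mathcal H\subset\mathbf Q_p[[X]]$ be the ring of series that converge on $|X|<1$.

Let $T$ be a stable lattice in a $p$-adic representation $V$ of $G_F$, unramified outside a finite set $\Sigma$ containing the places above $p$ and $\infty$. Put $T^*=\mathrm{Hom}(T,\mathbf Z_p(1))$ and $V^*=T^*[1/p]$. Let $g=\dim\mathrm{Ind}_F^{\mathbf Q}V$, and let $g_-$ be the dimension of the $(-1)$-eigenspace of complex conjugation on this induced representation.

For $v\mid p$, regard $D_v=\mathbf D_{\rm cris}(V|_{G_{F_v}})$ as a $\mathbf Q_p$-vector space. Put $g_v=\dim D_v$, $\mathrm{Fil}_v=\mathrm{Fil}^0D_v$ and $d_v=\dim \mathrm{Fil}_v$. As in [Po], we assume throughout:

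- $V$ is crystalline at each $v\mid p$, with Hodge–Tate weights in $\{0,1\}$, and the slopes of $\varphi$ lie in $(-1,0)$;
- $H^0(F_v,T/p)=H^2(F_v,T/p)=0$ for $v\mid p$;
- $\sum_{v\mid p}d_v=g_-$.

These conditions hold for the Tate module of an abelian variety with good reduction of $p$-rank zero (for example, supersingular reduction) at all $v\mid p$.

A *Hodge-compatible basis* $\mathbf u$ consists, for each $v\mid p$, of a $\mathbf Z_p$-basis $(u_{v,i})$ of the Dieudonné lattice of $T$ in $D_v$ whose first $d_v$ vectors span $\mathrm{Fil}_v$. In such a basis $\varphi$ has matrix
$$C_\varphi=C\,\mathrm{diag}(1_{d_v},\,p^{-1}1_{g_v-d_v}),\qquad C\in \mathrm{GL}_{g_v}(\mathbf Z_p).\tag{1}$$
Put $C_n=\mathrm{diag}(1_{d_v},\Phi_{p^n}(x)1_{g_v-d_v})\,C^{-1}$ and $M_v=\lim_n C_\varphi^{n+1}C_n\cdots C_1$.

Let $H_v=\varprojlim H^1(F_{n,v},T)$ and $H_p=\bigoplus_{v\mid p}H_v$. Perrin-Riou's big logarithm $\mathcal L_v:H_v\to\mathcal H\otimes D_v$ is injective. In the basis $\mathbf u$ it factors as $M_v\cdot(\mathrm{Col}_{v,i})_i$, with $\Lambda$-linear maps $\mathrm{Col}_{v,i}:H_v\to\Lambda$ ([BL, Theorem 2.13], [Po, §§1.4–1.5]).

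A *sign* is a tuple $I=(I_v)_{v\mid p}$ with $I_v\subset\{1,\dots,g_v\}$ and $\sum|I_v|=g_-$. We call it *balanced* if $|I_v|=d_v$ for all $v$. If $F$ has only one prime above $p$, every sign is balanced. Put
$$\mathrm{Col}_I=(\mathrm{Col}_{v,i})_{v\mid p,\ i\in I_v}:H_p\to\Lambda^{g_-}.$$
The signed Selmer group $\mathrm{Sel}_{\mathbf u,I}$ consists of the classes in $H^1(F_\Sigma/F_\infty,T^*\otimes\mathbf Q_p/\mathbf Z_p)$ that are locally trivial away from $p$ and orthogonal to $\ker\mathrm{Col}_I$ at $p$.

**Definition.** The pair $(\mathbf u,I)$ is *good* if $\mathrm{Sel}_{\mathbf u,I}$ is $\Lambda$-cotorsion and has no proper $\Lambda$-submodule of finite index.

### 1.2. Previous results

Ponsinet [Po, Theorem 2.1] proves that $(\mathbf u,I)$ is good *if* $\mathrm{Sel}_{\mathbf u,I}$ and the signed Selmer group of the dual representation are both cotorsion. This extends work of Greenberg [Gr1], Kim [Ki] and Kitajima–Otsuki [KO]. The related theorems of Hatley–Lei [HL] and Lim [Li] also rest on cotorsion, and Greenberg's general criterion [Gr2] has a corank hypothesis that amounts to it here.

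Cotorsion itself is a conjecture ([Po, Conjecture 1.8], [RS, Conjecture 3.3]). The main known cases are these.

- Kobayashi [Ko] treats elliptic curves over $\mathbf Q$ with $a_p=0$, for one particular choice of basis.
- Cotorsion holds for suitable bases when the Bloch–Kato Selmer group over $F$ is finite [Po, §2.2].
- For elliptic curves over $\mathbf Q$ with arbitrary supersingular $a_p$, Sprung [S1] proves that *at least one* of $L_p^\sharp,L_p^\flat$ is nonzero, and that the corresponding Selmer group is cotorsion. He conjectures that both are nonzero. See [LLZ] for related results on modular forms.

### 1.3. New results

**Theorem A.** *Let $F=\mathbf Q$, and let $T$ be the Tate module of any elliptic curve with good supersingular reduction at $p$. Then every pair $(\mathbf u,I)$ is good.*

*More generally, let $A/\mathbf Q$ belong to the isogeny class attached to a weight two newform on $\Gamma_0(N)$. Suppose that $A$ has dimension $d$ and good reduction of $p$-rank zero at $p$, and let $T=T_pA$. If the $\mathbf Q_p$-span of $u_{d+1},\dots,u_{2d}$ is stable under the Hecke field, then $(\mathbf u,I)$ is good for both $I=\{1,\dots,d\}$ and $I=\{d+1,\dots,2d\}$.*

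There is no condition on the rank, on $a_p$, or on the Galois image. Bases as in the second part exist whenever the maximal order of the Hecke field acts on $A$. The same method gives the following statement about the functions of [S1, S2].

**Theorem B.** *Let $f$ be a weight two newform on $\Gamma_0(N)$ with $p\nmid 2N$, non-ordinary for a fixed $p$-adic embedding. Let $\eta$ be a character modulo $p$ with $\eta^2=1$. Then $L_p^\sharp(f,\eta)$ and $L_p^\flat(f,\eta)$ are linearly independent over $\overline{\mathbf Q}_p$. In particular, both are nonzero.*

For an elliptic curve, either $a_p=0$, where nonvanishing is due to Pollack [Pol], or $p=3$, where every $\eta$ satisfies $\eta^2=1$. So Sprung's conjecture holds for all elliptic curves over $\mathbf Q$ at all odd supersingular primes.

For other base fields and dimensions we use two conditions. Write $H^i_{\rm Iw}(T)=\varprojlim H^i(F_\Sigma/F_n,T)$.

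- **(WL)** $H^2_{\rm Iw}(T)$ and $H^2_{\rm Iw}(T^*)$ are $\Lambda$-torsion. This is the weak Leopoldt conjecture, and it follows from Ponsinet's hypothesis.
- **(Tr)** $D_v=\mathrm{Fil}_v\oplus\varphi(\mathrm{Fil}_v)$ for all $v\mid p$. This holds for every supersingular elliptic curve over $F$ (see §5).

"Almost all $\mathbf u$" means all Hodge-compatible bases outside a proper Zariski closed subset. Such bases include an open dense set of full Haar measure.

**Theorem C.** *Suppose that $V\cong V^*$, as for any abelian variety, or that $F$ has only one prime above $p$. Assume (WL).*

1. *For every $\mathbf u$, some balanced $I$ makes $(\mathbf u,I)$ good.*
2. *For almost all $\mathbf u$, the pair $(\mathbf u,I)$ with $I_v=\{1,\dots,d_v\}$ is good.*
3. *If (Tr) holds, then for almost all $\mathbf u$, the pair $(\mathbf u,I)$ is good for every balanced $I$.*

*Conversely, if a single $\mathrm{Sel}_{\mathbf u,I}$ is cotorsion, then (WL) holds.*

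**Corollary D.** *Let $A/\mathbf Q$ be isogenous to a product of quotients of modular Jacobians $J_1(N)$, with good reduction of $p$-rank zero at $p$. Let $F$ be any abelian number field unramified at $p$, and let $T=T_pA|_{G_F}$. Then, unconditionally, for almost all $\mathbf u$ the pair $(\mathbf u,I)$ is good for every balanced $I$.*

The exceptional set cannot be removed, even if one asks only for the absence of finite-index submodules.

**Theorem E.** *Let $p\equiv3\pmod 4$ and $F=\mathbf Q$. Let $A=E_1\times E_2\times E_2$, where $E_1:y^2=t^3-25t$ and $E_2:y^2=t^3-t$. There are a sign $I$ and Hodge-compatible bases $\mathbf u_m$ for $T_pA$ such that $\mathrm{Sel}_{\mathbf u_m,I}$ has a submodule whose index is finite and tends to infinity with $m$.*

We do not prove (WL) in any new case. Theorem C does not treat unbalanced signs, and we do not know whether (Tr) is needed in part 3.

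## 2. A cohomological criterion

This section is a standard application of Nekovář's Selmer complexes [Ne], and the last assertion of (c) below is of the type proved in [Gr2]. We include the proof because we need the precise form.

Put $H=H^1_{\rm Iw}(T)$, with localization map $\mathrm{loc}:H\to H_p$. Let $\mathcal X$ be the Pontryagin dual of $\mathrm{Sel}_{\mathbf u,I}$.

**Proposition 2.1.**

(a) *$H$ is free of rank $g_-+\operatorname{rank}H^2_{\rm Iw}(T)$. Each $H_v$ is free of rank $g_v$ and surjects onto $H^1(F_v,T)$.*

(b) *$\mathrm{Col}_I(H_p)/\mathrm{Col}_I(\mathrm{loc}\,H)$ embeds in $\mathcal X$.*

(c) *$\mathcal X$ is torsion if and only if $\mathrm{Col}_I\circ\mathrm{loc}$ is injective. In that case $(\mathbf u,I)$ is good.*

(d) *(WL) holds if and only if $H$ has rank $g_-$ and $\mathrm{loc}$ is injective.*

*Proof.* Let $\mathbb T=T\otimes\Lambda$ be the cyclotomic deformation, whose cohomology is Iwasawa cohomology. Its global and local cohomology complexes are perfect, and their formation commutes with derived base change [Ne].

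Since $p$ is odd and $H^0(F,T/p)=0$, the global cohomology of $T/p$ lies in degrees 1 and 2. Hence $R\Gamma(F_\Sigma/F,\mathbb T)$ is represented by a complex $P^1\xrightarrow{\partial}P^2$ of finite free modules. The global Euler characteristic formula gives $\operatorname{rank}P^1-\operatorname{rank}P^2=g_-$. For $v\mid p$, the local cohomology of $T/p$ lies in degree 1. So $R\Gamma(F_v,\mathbb T)=H_v[-1]$, with $H_v$ free of rank $g_v$ and $H_v/XH_v=H^1(F_v,T)$. Since $\Lambda$ is local of global dimension two, the kernel of a map of finite free modules is free. This proves (a). It also shows that $U=\ker\mathrm{Col}_I$ is free, of rank $g-g_-$.

Represent localization by $\ell:P^1\to H_p$, and define
$$\Psi:P^1\oplus U\longrightarrow P^2\oplus H_p,\qquad (a,b)\longmapsto(\partial a,\ \ell a-b).$$
The source and target are free of the same rank. Moreover $\ker\Psi\cong\ker(\mathrm{Col}_I\circ\mathrm{loc})$.

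By Poitou–Tate duality, the compactly supported cohomology group $H^2_c(\mathbb T)$ is dual to $H^1(F_\Sigma/F_\infty,T^*\otimes\mathbf Q_p/\mathbf Z_p)$. The boundary maps from local $H^1$ are dual to localization. Thus $\mathcal X$ is the quotient of $H^2_c(\mathbb T)$ by the images of $U$ and of $\bigoplus_wH^1(F_w,\mathbb T)$, where $w$ runs over the finite places of $\Sigma$ not above $p$.

Comparing the cone of localization at all finite places of $\Sigma$ with the cone of localization at $p$ gives an exact sequence
$$\bigoplus_wH^1(F_w,\mathbb T)\to H^2_c(\mathbb T)\to\operatorname{coker}(P^1\to P^2\oplus H_p)\to\bigoplus_wH^2(F_w,\mathbb T).$$
It is compatible with the maps from $H_p$. Its outer terms are torsion, because each $w$ is finitely decomposed in $F_\infty$. Dividing by the image of $U$, we obtain an injection $\mathcal X\hookrightarrow\operatorname{coker}\Psi$ with torsion cokernel.

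The map $H_p\to\operatorname{coker}\Psi$ factors through $\mathcal X$ and has kernel $U+\mathrm{loc}\,H$. This proves (b).

The module $\mathcal X$ is torsion exactly when $\Psi$ is injective. In that case $\operatorname{coker}\Psi$ has projective dimension at most one, so it has no nonzero finite submodule by the Auslander–Buchsbaum formula. The same then holds for $\mathcal X$. This proves (c).

Finally, Poitou–Tate duality identifies the kernel of $H\to H_p\oplus\bigoplus_wH^1(F_w,\mathbb T)$ with the dual of $H^2(F_\Sigma/F_\infty,T^*\otimes\mathbf Q_p/\mathbf Z_p)$. This group vanishes if and only if $H^2_{\rm Iw}(T^*)$ is torsion [PR, §1.3]. Since $H$ is free and the terms at $w$ are torsion, that kernel vanishes if and only if $\mathrm{loc}$ is injective. Together with (a), this proves (d). ∎

## 3. The logarithm matrix as a function of the splitting

Let $L/\mathbf Q_p$ be finite, and let $D$ be a finite-dimensional $L$-vector space. Let $\varphi\in\mathrm{GL}(D)$ have all eigenvalues of valuation in $(-1,0)$. For a projector $\Pi$ on $D$, put
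$$\varepsilon_n(x)=\frac{\Phi_{p^n}(x)}p-1,\qquad \Pi_n=\varphi^n\Pi\varphi^{-n},\qquad Y_\Pi(x)=\lim_{n\to\infty}(1+\varepsilon_n\Pi_n)\cdots(1+\varepsilon_1\Pi_1).$$

The product converges on $|X|<1$, with no integrality condition on $\Pi$. Indeed, $p\varepsilon_n$ is divisible by $x^{p^{n-1}}-1$ in $\mathbf Z[x]$. So on each closed subdisc, $p^{-n}\varepsilon_n$ is bounded independently of $n$. On the other hand $p^n\Pi_n=(p\varphi)^n\Pi\varphi^{-n}$ tends to $0$, because $p\varphi$ and $\varphi^{-1}$ are topologically nilpotent. The same argument works over the dual numbers $L[\tau]/(\tau^2)$.

We have $Y_\Pi(1)=1$. Put
$$q(x)=\Phi_p(x)/p,\qquad Q(x)=1+\varepsilon_1(x)\Pi=(1-\Pi)+q(x)\Pi .$$
Since $\varepsilon_{n+1}(x)=\varepsilon_n(x^p)$, we have the functional equation
$$Y_\Pi(x)=\varphi\,Y_\Pi(x^p)\,Q(x)\,\varphi^{-1}.\tag{2}$$

Each $\varepsilon_n$ is divisible by $X$. So the coefficient of $X^k$ in each partial product is a polynomial of degree at most $k$ in $\Pi$. Passing to the limit, *each Taylor coefficient of $Y_\Pi$, and hence of $Y_\Pi^{-1}$, is a polynomial function of $\Pi$.*

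Now let $\mathbf u$ be Hodge-compatible. Let $\Pi$ be the projector on $D_v$ with kernel $\mathrm{Fil}_v$ whose image is spanned by the last $g_v-d_v$ basis vectors. By (1), $C_n$ is the matrix of $(1+\varepsilon_n\Pi)\varphi^{-1}$. Hence $M_v$ is the matrix of $\varphi Y_\Pi$, and the $\mathrm{Col}_{v,i}$ are the coordinates in the basis $\mathbf u$ of
$$\mathbf{Col}_v=(\varphi Y_\Pi)^{-1}\mathcal L_v.\tag{3}$$

**Lemma 3.1.** *After any finite extension of scalars, neither $\mathrm{Fil}_v$ nor $\operatorname{im}\Pi$ contains an eigenvector of $\varphi$.*

*Proof.* The matrix $C$ in (1) preserves the sup norm. An eigenvector in $\mathrm{Fil}_v$ would therefore have an eigenvalue of valuation $0$, and one in $\operatorname{im}\Pi$ an eigenvalue of valuation $-1$. The slope hypothesis excludes both. ∎

**Remark 3.2.** We avoid two statements in the literature.

First, the change-of-basis formula in §2.4 of the arXiv version of [BL] requires the change of basis to preserve $\Pi$. Indeed, the coefficient of $X$ in $Y_\Pi$ is $\frac{p-1}{2p}S$ with $S=\sum_{n\ge1}p^n\Pi_n$, and this determines $\Pi=p^{-1}\varphi^{-1}S\varphi-S$.

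Second, the proof of the orthogonality statement [LP, Lemma 3.2], quoted as [Po, Lemma 1.3], does not track the involution $x\mapsto x^{-1}$, for which Perrin-Riou's pairing is semilinear. The next section exploits the fact that $Y_\Pi$ is not invariant under this involution.

## 4. Every basis: proofs of Theorems A and B

Sprung [S2] introduced a "completed" logarithm matrix in order to obtain invariance under $x\mapsto x^{-1}$. We use the asymmetry of the original matrix instead. It turns out to be incompatible with the functional equation of the $p$-adic $L$-function unless both signed functions are nonzero.

In the next two statements, $D$ has a basis $u_1,u_2$, neither of which is an eigenvector of $\varphi$. We take $\Pi u_1=0$ and $\Pi u_2=u_2$, and write $Y=Y_\Pi$. We assume $\mu_p\subset L$ and put $\mathcal K=\operatorname{Frac}(\mathcal H\otimes L)$.

**Lemma 4.1.** *Suppose that $0\neq e\in D$ and $Y(x^{-1})e\in\mathcal K\cdot Y(x)e$. Then $\varphi$ interchanges the lines $Lu_1$ and $Lu_2$, and $e$ lies on one of them.*

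*Proof.* Put $R(x)=Y(x)^{-1}Y(x^{-1})$. By (2),
$$\varphi^{-1}R(x)\varphi=Q(x)^{-1}R(x^p)\,Q(x^{-1}).\tag{4}$$
Let matrices act on $\mathbf P^1(\mathcal K)$. Write $s$ for the line through $u_1+su_2$ and $\infty$ for the line through $u_2$. Then $Q(x)$ acts by $s\mapsto q(x)s$.

Let $\mathcal E$ be the set of points of $\mathbf P^1(L)$ fixed by $R(x)$. It contains the line through $e$. Take any $c\in\varphi^{-1}\mathcal E$. We claim that $c\in\{0,\infty\}$.

Suppose not. By (4), $R(x^p)$ sends $c\,q(x^{-1})$ to $c\,q(x)$. Define
$$R_0(x):s\longmapsto xs-\frac{c\,(x-1)}p .$$
The identity
$$x^pq(x^{-1})=x\,q(x)=q(x)+\frac{x^p-1}{p}\tag{5}$$
shows that $R_0(x^p)$ also sends $c\,q(x^{-1})$ to $c\,q(x)$.

For $\zeta\in\mu_p$, the automorphism $x\mapsto\zeta x$ of $\mathcal K$ fixes both $R(x^p)$ and $R_0(x^p)$. (This is a familiar device in the theory of Mahler equations.) So these two Möbius transformations agree at the $p$ distinct points
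$$c\,q(\zeta^{-1}x^{-1})=\frac{c\,(x^{-p}-1)}{p\,(\zeta^{-1}x^{-1}-1)},\qquad\zeta\in\mu_p .$$
Since $p\ge3$, they are equal. The substitution $x\mapsto x^p$ is injective on $\mathcal K$, so $R(x)=R_0(x)$ in $\mathrm{PGL}_2(\mathcal K)$.

By (4) and (5), $\varphi^{-1}R(x)\varphi$ then acts by $s\mapsto xs-c(x-1)$. Therefore
$$\varphi^{-1}\begin{pmatrix}1&0\\ -c(x-1)/p&x\end{pmatrix}\varphi=\kappa\begin{pmatrix}1&0\\ -c(x-1)&x\end{pmatrix}$$
for some $\kappa\in\mathcal K^\times$. Taking traces gives $\kappa=1$. Both triangular matrices have $\mathcal Ku_2$ as their eigenspace for the eigenvalue $x$. Hence $\varphi$ preserves $Lu_2$, a contradiction. The claim follows.

Now $Q(x)$ and $Q(x^{-1})$ fix $0$ and $\infty$. So (4) shows that $R(x^p)$, and hence $R(x)$, fixes $c$. We have proved that
$$\varphi^{-1}\mathcal E\subset\mathcal E\cap\{0,\infty\}.$$
Thus $\mathcal E$ is finite, and $\mathcal E=\varphi^{-1}\mathcal E\subset\{0,\infty\}$. The set $\mathcal E$ is nonempty and $\varphi$ fixes neither $0$ nor $\infty$, so $\varphi$ interchanges them. ∎

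**Proposition 4.2.** *Let $\mathbf c=c_1u_1+c_2u_2$ with $c_i\in\mathcal H\otimes L$, and put $\mathbf L=Y\mathbf c$. Suppose that $\mathbf L(x^{-1})\in\mathcal K\cdot\mathbf L(x)$, and that $\mathbf L$ vanishes at only finitely many $x\in\mu_{p^\infty}$. Then $c_1$ and $c_2$ are linearly independent over $L$.*

*Proof.* Otherwise $\mathbf c=h\,e$ with $0\neq e\in D$ and $0\ne h\in\mathcal H\otimes L$. Lemma 4.1 applies to $e$. It follows that $\Pi_ne=e$ for all $n$ of one parity, and $\Pi_ne=0$ for all $n$ of the other. Hence
$$\mathbf L=h\cdot\prod_n\frac{\Phi_{p^n}(x)}{p}\cdot e,$$
where $n$ runs over the positive integers of the first parity. This vanishes at infinitely many points of $\mu_{p^\infty}$, a contradiction. ∎

Let $f$ and $\eta$ be as in Theorem B. The roots $\alpha,\beta$ of $t^2-a_pt+p$ have valuations in $(0,1)$, and they are distinct by [CE]. Take $L$ large enough. Let $L_\alpha(x)$ and $L_\beta(x)$ be the $\eta$-components of the two classical $p$-adic $L$-functions of $f$. We use three known facts.

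- **Functional equation** [MTT, Ch. I, §17]. Since $f$ has trivial character and $\eta^2=1$, there are $w=\pm1$ and $k\in\mathbf Z_p$, the same for $\lambda=\alpha$ and $\lambda=\beta$, such that $L_\lambda(x^{-1})=w\,x^kL_\lambda(x)$.
- **Nonvanishing** [Ro]. The function $L_\alpha$ vanishes at only finitely many points of $\mu_{p^\infty}$.
- **Kato's theorems** [Ka, Theorems 12.4, 12.5 and 16.6]; see also [LLZ]. For the representation attached to any newform of weight at least two, $H^2_{\rm Iw}$ over $\mathbf Q_\infty$ is torsion. For the self-dual representation attached to our $f$, $H^1_{\rm Iw}$ is torsion-free of rank one over $\Lambda\otimes L$. It contains a class $z_f$ such that $\mathcal L_p(\mathrm{loc}\,z_f)$ has coordinates $(L_\alpha,L_\beta)$, with $\eta=1$, in a suitable basis of $\mathbf D_{\rm cris}$.

By the first two facts, any vector $\mathbf L$ obtained from $(L_\alpha,L_\beta)^t$ by a constant invertible linear map satisfies both hypotheses on $\mathbf L$ in Proposition 4.2.

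**Proof of Theorem B.** Sprung's bounded functions are characterized by [S2, Theorem 1.1]:
$$(L_\alpha,L_\beta)=(L_p^\sharp,L_p^\flat)\cdot\lim_n\ \mathcal C_1\cdots\mathcal C_n\,\mathcal C^{-(n+2)}\begin{pmatrix}-1&-1\\ \beta&\alpha\end{pmatrix},$$
where
$$\mathcal C_i=\begin{pmatrix}a_p&1\\-\Phi_{p^i}(x)&0\end{pmatrix},\qquad \mathcal C=\begin{pmatrix}a_p&1\\-p&0\end{pmatrix}.$$
Take $D=L^2$, $\varphi=(\mathcal C^t)^{-1}$ and $\Pi=\mathrm{diag}(0,1)$. The eigenvalues of $\varphi$ are $\alpha^{-1}$ and $\beta^{-1}$, and neither standard basis vector is an eigenvector.

We have $\mathcal C_i^t=\varphi^{-1}(1+\varepsilon_i\Pi)$, so $\varphi^{n}\mathcal C_n^t\cdots\mathcal C_1^t$ tends to $\varphi^{-1}Y\varphi$. Transposing Sprung's identity gives
$$(L_\alpha,L_\beta)^t=B\,Y\varphi\,(L_p^\sharp,L_p^\flat)^t$$
with $B$ constant and invertible. Apply Proposition 4.2 to $\mathbf c=\varphi\,(L_p^\sharp,L_p^\flat)^t$. Since $L$ may be enlarged at will, the theorem follows. ∎

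**Proof of Theorem A.** By modularity, the first part is the case $d=1$ of the second.

Let $f$ be the newform attached to $A$. Decompose $H\otimes L=\bigoplus_\sigma H_\sigma$ and $D_p\otimes L=\bigoplus_\sigma D_\sigma$ according to the embeddings $\sigma$ of the Hecke field in $L$. Each $f^\sigma$ is non-ordinary, and each $D_\sigma$ is a plane whose $\mathrm{Fil}^0$ is a line.

By hypothesis $\Pi$ commutes with the Hecke field. So the map $\mathbf{Col}_p\circ\mathrm{loc}$ given by (3) respects these decompositions. By Lemma 3.1, neither the kernel nor the image of $\Pi$ on $D_\sigma$ is stable under $\varphi$.

Put $\mathbf c=\mathbf{Col}_p(\mathrm{loc}\,z_{f^\sigma})$. Then $Y_\Pi\mathbf c=\varphi^{-1}\mathcal L_p(\mathrm{loc}\,z_{f^\sigma})$, so Proposition 4.2 applies. It gives $(1-\Pi)\mathbf c\neq0$ and $\Pi\mathbf c\ne0$.

Each $H_\sigma$ is torsion-free of rank one. Hence $(1-\Pi)\mathbf{Col}_p\circ\mathrm{loc}$ and $\Pi\,\mathbf{Col}_p\circ\mathrm{loc}$ are both injective on $H$. These are the maps $\mathrm{Col}_I\circ\mathrm{loc}$ for the two signs in question, and Proposition 2.1(c) concludes the proof. ∎

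## 5. Almost every basis: proofs of Theorem C and Corollary D

Put $K=\mathbf Q_p((X))$. A change of Hodge-compatible basis must preserve $\mathrm{Fil}_v$, so linear changes of coordinates alone cannot put every local condition in general position. The missing freedom comes from the dependence of $Y_\Pi$ on $\Pi$.

### 5.1. The local argument

Fix $v\mid p$ and omit it from the notation. Let $\mathbf B$ be the $\mathbf Q_p$-variety of bases of $D$ whose first $d$ vectors span $\mathrm{Fil}$. It is an open subvariety of an affine space. The Hodge-compatible bases form a nonempty $p$-adically open subset of $\mathbf B(\mathbf Q_p)$, so they are Zariski dense.

The map $\mathbf u\mapsto\Pi$ is a surjective morphism from $\mathbf B$ to the space of projectors with kernel $\mathrm{Fil}$. The latter is an affine space under $\mathfrak n=\mathrm{Hom}(D/\mathrm{Fil},\mathrm{Fil})\subset\mathrm{End}\,D$.

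For $\nu\in\mathfrak n$, define $\xi(\nu)$ by
$$Y_{\Pi+\tau\nu}=Y_\Pi\cdot\bigl(1+\tau\,\xi(\nu)\bigr),\qquad\tau^2=0 .$$
The matrix $\xi(\nu)$ has entries in $X\mathbf Q_p[[X]]$ and is meromorphic on $|X|<1$. Its Taylor coefficients are polynomial in $\Pi$ and linear in $\nu$. Extend $\xi$ to $\mathfrak n\otimes K$ by linearity, and let
$$\bar\xi:\mathfrak n\otimes K\longrightarrow\mathrm{Hom}(\mathrm{Fil},D/\mathrm{Fil})\otimes K$$
be the induced map. Its source and target have the same dimension.

**Lemma 5.1.** *Under (Tr), $\bar\xi$ is bijective for all $\mathbf u$ in a nonempty Zariski open subset of $\mathbf B$.*

*Proof.* The Taylor coefficients of $\det\bar\xi$ are polynomial in $\Pi$. So it suffices to find one projector, not necessarily integral, with $\det\bar\xi\ne0$. By (Tr), we may take $\operatorname{im}\Pi=\varphi^{-1}\mathrm{Fil}$.

Differentiate (2) in the direction $\nu\in\mathfrak n$. Since $\Pi\nu=0$, we have $Q^{-1}\nu=\nu$, and we obtain
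$$\xi(\nu)(x)=\varepsilon_1(x)\,\varphi\nu\varphi^{-1}+\varphi\,Q(x)^{-1}\,\xi(\nu)(x^p)\,Q(x)\,\varphi^{-1}.$$
For $y\in\mathrm{Fil}$, our choice of $\Pi$ gives $Q(x)\varphi^{-1}y=q(x)\varphi^{-1}y$. Hence
$$\xi(\nu)(x)\,y=\varepsilon_1(x)\,\varphi\nu\varphi^{-1}y+\varphi\,\bigl(q(x)(1-\Pi)+\Pi\bigr)\,\xi(\nu)(x^p)\,\varphi^{-1}y .$$

Let $\zeta$ be a primitive $p$-th root of unity. The matrix $\xi(\nu)$ is regular and zero at $x=1$, so the last term vanishes at $x=\zeta$. Thus $\bar\xi$ is regular at $\zeta$, with value
$$\nu\longmapsto\bigl(-\varphi\nu\varphi^{-1}:\mathrm{Fil}\to D/\mathrm{Fil}\bigr).$$
By (Tr), both $\varphi$ and $\varphi^{-1}$ induce isomorphisms $\mathrm{Fil}\to D/\mathrm{Fil}$. So this value is bijective, and the meromorphic function $\det\bar\xi$ is nonzero. ∎

For a set $J$ of indices, let $\mathrm{pr}_J^{\mathbf u}:D\otimes K\to K^J$ be the coordinate projection in the basis $\mathbf u$.

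**Lemma 5.2.** *Let $|J|=d$, and let $W'\subset D\otimes K$ be any subspace of dimension $d$. Assume that (Tr) holds or that $J=\{1,\dots,d\}$. Then for some Hodge-compatible $\mathbf u$, the map*
$$\Theta(\mathbf u)=\mathrm{pr}_J^{\mathbf u}\circ(\varphi Y_\Pi)^{-1}:W'\to K^J$$
*is bijective.*

*Proof.* The matrix of $\Theta$ has entries in $\mathcal O(\mathbf B)((X))$. Let $r$ be its maximal rank at a Hodge-compatible basis, and suppose that $r<d$. By Zariski density, all minors of size $r+1$ vanish identically. Since $\mathbf B$ is irreducible, we can choose a Hodge-compatible $\mathbf u$ at which $\Theta$ has rank $r$ and, if (Tr) holds, $\bar\xi$ is bijective.

Every directional derivative $\Theta'$ at $\mathbf u$ maps $\ker\Theta(\mathbf u)$ into $\operatorname{im}\Theta(\mathbf u)$. To see this, choose $K$-bases in which $\Theta(\mathbf u)=\mathrm{diag}(1_r,0)$. For $i,j>r$, the minor on rows $1,\dots,r,i$ and columns $1,\dots,r,j$ has derivative $\Theta'_{ij}$, which must therefore vanish.

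Choose $0\neq w\in\ker\Theta(\mathbf u)$, and a nonzero linear form $\lambda_0$ on $K^J$ that kills $\operatorname{im}\Theta(\mathbf u)$. Put $y=(\varphi Y_\Pi)^{-1}w$ and $\lambda=\lambda_0\circ\mathrm{pr}^{\mathbf u}_J$. Both are nonzero.

Let $Z\in\mathrm{End}\,D$ preserve $\mathrm{Fil}$. Moving $\mathbf u$ to $(1+\tau Z)\mathbf u$ changes $\mathrm{pr}_J^{\mathbf u}$ to $\mathrm{pr}_J^{\mathbf u}\circ(1-\tau Z)$, and changes $\Pi$ to $\Pi+\tau[Z,\Pi]$. So the property of $\Theta'$ just proved gives
$$\lambda\Bigl(\bigl(Z+\xi([Z,\Pi])\bigr)y\Bigr)=0.\tag{6}$$
By linearity, (6) also holds when $Z$ has coefficients in $K$.

Write $D'=\mathrm{Fil}\otimes K$ and $D''=\operatorname{im}\Pi\otimes K$. First take $Z\in\mathrm{End}\,D'\times\mathrm{End}\,D''$, so that $[Z,\Pi]=0$. Then (6) shows that on each of the two summands, the component of $y$ or the component of $\lambda$ vanishes. This leaves two cases. In both we apply (6) to $Z=\nu\in\mathfrak n\otimes K$, for which $[\nu,\Pi]=\nu$.

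*Case 1: $y\in D''$ and $\lambda(D'')=0$.* The map
$$\mathfrak n\otimes K\to\mathrm{Hom}(D'',D'),\qquad\nu\mapsto(1-\Pi)\bigl(\nu+\xi(\nu)\bigr)\big|_{D''}$$
is congruent modulo $X$ to the natural isomorphism, so it is bijective. Then (6) says that $\lambda(hy)=0$ for every $h\in\mathrm{Hom}(D'',D')$. This is impossible.

*Case 2: $y\in D'$ and $\lambda(D')=0$.* Since $\mathrm{pr}^{\mathbf u}_Jy=0$ and $y\neq0$, we have $J\neq\{1,\dots,d\}$. So (Tr) holds and $\bar\xi$ is bijective. As $\nu y=0$, equation (6) says that $\lambda(hy)=0$ for every $h\in\mathrm{Hom}(\mathrm{Fil},D/\mathrm{Fil})\otimes K$. This is again impossible.

Hence $r=d$. ∎

### 5.2. The global argument

**Proof of Theorem C.** If some $\mathrm{Sel}_{\mathbf u,I}$ is cotorsion, then $\mathrm{Col}_I\circ\mathrm{loc}$ embeds $H$ in $\Lambda^{g_-}$. Proposition 2.1(a) and (d) then give (WL). This proves the converse statement.

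Now assume (WL). Use $\mathcal L_v$ to identify $H_v\otimes_\Lambda K$ with $\mathcal V_v=D_v\otimes K$. Let $W$ be the image of $H\otimes K$ in $\mathcal V=\bigoplus_v\mathcal V_v$. It does not depend on $\mathbf u$. By Proposition 2.1(d), $W\cong H\otimes K$ has dimension $g_-=\sum d_v$.

Call a family of subspaces $S_v\subset\mathcal V_v$, of dimensions $g_v-d_v$, *complementary* if $\mathcal V=W\oplus\bigoplus_vS_v$. By (3) and Proposition 2.1(c), a pair $(\mathbf u,I)$ with $I$ balanced is good if and only if the subspaces
$$S_v(\mathbf u,I)=\ker\bigl(\mathrm{pr}^{\mathbf u}_{I_v}\circ(\varphi Y_{\Pi})^{-1}\bigr)\subset\mathcal V_v$$
form a complementary family.

*Step 1: a complementary family exists.* This is clear if there is one prime above $p$. Suppose that $V\cong V^*$, so that $g_v=2d_v$.

Local Tate duality gives a nondegenerate form on each $\mathcal V_v$, sesquilinear for $x\mapsto x^{-1}$. By global reciprocity, $W$ is totally isotropic for the sum of these forms. The places away from $p$ do not contribute, because their Iwasawa cohomology is torsion.

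For a set $\Omega$ of primes above $p$, put $\mathcal V_\Omega=\bigoplus_{v\in\Omega}\mathcal V_v$ and $d_\Omega=\sum_{v\in\Omega}d_v$. Then $W\cap\mathcal V_\Omega$ is totally isotropic in a nondegenerate space of dimension $2d_\Omega$. So it has dimension at most $d_\Omega$, and the image of $\mathcal V_\Omega$ in $\mathcal V/W$ has dimension at least $d_\Omega$.

Rado's theorem [Ra] states that a finite family of subspaces has linearly independent representatives if, for every $k$, any $k$ of its members span a space of dimension at least $k$. Apply it in $\mathcal V/W$, listing the image of $\mathcal V_v$ exactly $d_v$ times. The representatives form a basis of $\mathcal V/W$. Their lifts to the spaces $\mathcal V_v$ span a complementary family.

*Step 2: replace the members one at a time.* Given a complementary family and a prime $v$, put
$$W'=\mathcal V_v\cap\Bigl(W+\bigoplus_{v'\ne v}S_{v'}\Bigr).$$
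Then $\mathcal V_v=W'\oplus S_v$, so $\dim W'=d_v$. The family stays complementary if $S_v$ is replaced by any other complement of $W'$ in $\mathcal V_v$.

For part 1, the basis is given. Some projection onto $d_v$ coordinates is injective on $(\varphi Y_\Pi)^{-1}W'$, and we choose $I_v$ accordingly. For parts 2 and 3, the set $I_v$ is given, and Lemma 5.2 supplies a basis at $v$. In either case $S_v(\mathbf u,I)$ is a complement of $W'$. After treating each $v$ once, we have a good pair. This proves part 1.

*Step 3: from one basis to almost all.* Fix $I$ as in part 2 or part 3, and fix a $\Lambda$-basis of $H$. By §3, the Taylor coefficients of $\det(\mathrm{Col}_I\circ\mathrm{loc})$ are regular functions of $\mathbf u$ on the irreducible variety $\prod_v\mathbf B_v$. By Step 2, one of them is nonzero. Outside its zero set, $(\mathbf u,I)$ is good. There are only finitely many signs, so parts 2 and 3 follow. ∎

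For a supersingular elliptic curve over $F$, the spaces $\mathrm{Fil}_v$ and $\varphi\mathrm{Fil}_v$ are $F_v$-lines in an $F_v$-plane. They are distinct by Lemma 3.1, so (Tr) holds, as stated in §1.3.

**Proof of Corollary D.** A polarization gives $V\cong V^*$.

After extending scalars, $\mathrm{Ind}_F^{\mathbf Q}V$ is a sum of twists, by Dirichlet characters, of representations attached to weight two newforms. Each such twist is again attached to a newform. Shapiro's lemma and [Ka, Theorem 12.4] therefore give (WL).

After extending scalars, the filtered $\varphi$-module $D_p$ of $A/\mathbf Q_p$ is a sum of planes whose $\mathrm{Fil}^0$ are lines. By Lemma 3.1, none of these lines is stable under $\varphi$. So (Tr) holds over $\mathbf Q_p$. Since $D_v=F_v\otimes D_p$, with filtration $F_v\otimes\mathrm{Fil}_p$ and Frobenius $\mathrm{Frob}\otimes\varphi$, it also holds over $F_v$. Now apply part 3 of Theorem C. ∎

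## 6. A counterexample: proof of Theorem E

Both curves have good reduction at $p$ with $a_p=0$. The point $(-4,6)\in E_1(\mathbf Q)$ has infinite order, and it is classical that $L(E_2,1)\neq0$.

For $j=1,2$, let $\omega_j$ generate $\mathrm{Fil}^0$ of the Dieudonné lattice of $E_j$. We have $\varphi^2=-1/p$. In (1), the vanishing of the trace forces $p\mid C_{22}$, so $C_{21}$ is a unit. Hence $(\omega_j,\varphi\omega_j)$ is a Hodge-compatible basis. Let $c_j:H_p(E_j)\to\Lambda$ be its first Coleman map.

For $z\in H_p(E_j)$, let $z_0$ be its image in $H^1(\mathbf Q_p,T_pE_j)$. The interpolation formula for the big logarithm [BL, §2.3] is
$$\mathcal L_p(z)|_{X=0}=(1-\varphi)(1-p^{-1}\varphi^{-1})^{-1}\exp^*(z_0).$$
Using (3) and $\varphi^2=-1/p$, we obtain
$$\mathbf{Col}_p(z)|_{X=0}=\frac{p}{p+1}\bigl(-2+(1-p)\varphi\bigr)\exp^*(z_0).$$
Since $\exp^*(z_0)\in\mathbf Q_p\omega_j$, it follows that
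$$c_j(z)|_{X=0}=0\iff\exp^*(z_0)=0.\tag{7}$$
The map $\exp^*$ is nonzero. So by Proposition 2.1(a), the image of $c_1$ contains an element $b$ with constant term $b_0\ne0$.

By Proposition 2.1(a) and Kato's theorem, $H^1_{\rm Iw}(T_pE_j)=\Lambda z_j$ is free of rank one. Put $a_j=c_j(\mathrm{loc}\,z_j)$. These elements are nonzero by Theorem A and Proposition 2.1(c). We determine whether they vanish at $X=0$.

- *$X$ divides $a_1$.* By global reciprocity, $(\mathrm{loc}\,z_1)_0$ is orthogonal to the Kummer class of $(-4,6)$. That class spans $H^1_f(\mathbf Q_p,V_pE_1)$. So $\exp^*$ kills $(\mathrm{loc}\,z_1)_0$, and (7) applies.
- *$X$ does not divide $a_2$.* Since $L(E_2,1)\ne0$, the big logarithm of Kato's class is nonzero at $X=0$. The same then holds for $z_2$, and (7) applies.

Let $\omega_3$ be the copy of $\omega_2$ on the third factor of $A$. Take
$$\mathbf u_m=(\omega_1,\ \omega_2-p^m\omega_1,\ \omega_3,\ \varphi\omega_1,\ \varphi\omega_2,\ \varphi\omega_3),\qquad I=\{1,3,6\}.$$
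The projector $\Pi$ is the direct sum of the projectors of the three factors. By (3), the first Coleman map is therefore $c_1+p^mc_2$, while the third and sixth involve only the third factor of $A$.

By Proposition 2.1(b), the dual $\mathcal X_m$ of $\mathrm{Sel}_{\mathbf u_m,I}$ contains
$$\mathfrak b_m/(a_1,p^ma_2),\qquad\text{where }\ \mathfrak b_m=\operatorname{im}c_1+p^m\operatorname{im}c_2\ \ni b .$$

Write $a_1=p^\mu a_1'$ with $p\nmid a_1'$. Put $h=\gcd(a_1',a_2)$, and write $a_1'=hh_1$ and $a_2=hh_2$. For $m\ge\mu$,
$$(a_1,p^ma_2)=p^\mu h\,\mathfrak a_m,\qquad\mathfrak a_m=(h_1,\ p^{m-\mu}h_2).$$
The two generators of $\mathfrak a_m$ are coprime, so $\mathfrak a_m$ has finite index in $\Lambda$. Since $X\mid a_1$ and $X\nmid a_2$, we have $X\mid h_1$. Hence $\mathfrak a_m\subset(X,p^{m-\mu})$.

The element $p^\mu hb\in\mathfrak b_m$ generates a submodule of $\mathcal X_m$ isomorphic to $(b\Lambda+\mathfrak a_m)/\mathfrak a_m$. This module is finite, and it surjects onto
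$$(b_0\mathbf Z_p+p^{m-\mu}\mathbf Z_p)/p^{m-\mu}\mathbf Z_p .$$
So its order tends to infinity with $m$. Its annihilator in $\mathrm{Sel}_{\mathbf u_m,I}$ is a submodule whose index equals that order. ∎

## References

- [BL] K. Büyükboduk, A. Lei, *Integral Iwasawa theory of Galois representations for non-ordinary primes*, Math. Z. 286 (2017); arXiv:1511.06986.
- [CE] R. Coleman, B. Edixhoven, *On the semi-simplicity of the $U_p$-operator on modular forms*, Math. Ann. 310 (1998).
- [Gr1] R. Greenberg, *Iwasawa theory for elliptic curves*, Lecture Notes in Math. 1716 (1999).
- [Gr2] R. Greenberg, *On the structure of Selmer groups*, in *Elliptic Curves, Modular Forms and Iwasawa Theory*, Springer (2016).
- [HL] J. Hatley, A. Lei, *Arithmetic properties of signed Selmer groups at non-ordinary primes*, arXiv:1608.00257.
- [Ka] K. Kato, *$p$-adic Hodge theory and values of zeta functions of modular forms*, Astérisque 295 (2004).
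- [Ki] B. D. Kim, *The plus/minus Selmer groups for supersingular primes*, J. Aust. Math. Soc. 95 (2013).
- [KO] T. Kitajima, R. Otsuki, *On the plus and the minus Selmer groups for elliptic curves at supersingular primes*, Tokyo J. Math. 41 (2018).
- [Ko] S. Kobayashi, *Iwasawa theory for elliptic curves at supersingular primes*, Invent. Math. 152 (2003).
- [Li] M. F. Lim, *On the cohomology of Kobayashi's plus/minus norm groups and applications*, arXiv:2002.04750.
- [LLZ] A. Lei, D. Loeffler, S. L. Zerbes, *Wach modules and Iwasawa theory for modular forms*, Asian J. Math. 14 (2010).
- [LP] A. Lei, G. Ponsinet, *Functional equations for multi-signed Selmer groups*, arXiv:1601.04999.
- [MTT] B. Mazur, J. Tate, J. Teitelbaum, *On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer*, Invent. Math. 84 (1986).
- [Ne] J. Nekovář, *Selmer complexes*, Astérisque 310 (2006).
- [PR] B. Perrin-Riou, *Fonctions $L$ $p$-adiques des représentations $p$-adiques*, Astérisque 229 (1995).
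- [Po] G. Ponsinet, *On the structure of signed Selmer groups*, Math. Z. 294 (2020); arXiv:1807.07607.
- [Pol] R. Pollack, *On the $p$-adic $L$-function of a modular form at a supersingular prime*, Duke Math. J. 118 (2003).
- [Ra] R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942).
- [Ro] D. Rohrlich, *On $L$-functions of elliptic curves and cyclotomic towers*, Invent. Math. 75 (1984).
- [RS] J. Ray, F. Sprung, *On the signed Selmer groups for motives at non-ordinary primes in $\mathbf Z_p^2$-extensions*, arXiv:2309.02016.
- [S1] F. Sprung, *Iwasawa theory for elliptic curves at supersingular primes: a pair of main conjectures*, J. Number Theory 132 (2012).
- [S2] F. Sprung, *On pairs of $p$-adic $L$-functions for weight-two modular forms*, Algebra Number Theory 11 (2017).
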